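\documentclass[reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\diver}{div}

\begin{document}

\title[A short proof of boundary estimates for singular problems]{A short proof of the boundary estimates for singular $p$-Laplace problems with a gradient term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Le's sharp boundary estimates for bounded positive weak solutions of $-\Delta_p u+\vartheta|\nabla u|^q=u^{-\gamma}+f(u)$ that vanish on the boundary of a bounded $C^2$ domain. It covers the whole range $p>1$, $\gamma>0$, $0<q\le p$, $\vartheta\ge0$. The gradient term, the reaction and the boundary curvature are absorbed into one ordinary differential equation, which is solved by quadrature. The resulting pair of barriers works for every $\gamma>0$, and for $\gamma\ge1$ the two barriers have the same leading term. The behavior of the gradient follows by interpolation. No eigenfunction, auxiliary singular Dirichlet problem or half-space classification is needed.
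\end{abstract}

\maketitle

\section{Introduction}

This note concerns the boundary behavior of solutions to
\begin{equation}\label{main}
\begin{cases}
-\Delta_p u+\vartheta|\nabla u|^q=u^{-\gamma}+f(u) &\text{in }\Omega,\\
u>0 &\text{in }\Omega,\\
u=0 &\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\mathbb R^N$, $N\ge1$, is a bounded $C^2$ domain, and the parameters satisfy $p>1$, $\gamma>0$, $0<q\le p$ and $\vartheta\ge0$. The function $f:[0,\infty)\to\mathbb R$ is continuous.

A \emph{solution} is a function $u\in W^{1,p}_{\rm loc}(\Omega)\cap L^\infty(\Omega)$ that has a positive essential infimum on each compact subset of $\Omega$, satisfies the equation in the sense of distributions, and obeys
\begin{equation}\label{bc}
(u-c)^+\in W^{1,p}_0(\Omega)\quad\text{for all }c>0.
\end{equation}
Continuity up to the boundary is not assumed.

Write $d(x)=\operatorname{dist}(x,\partial\Omega)$, $D=\max_{\overline\Omega}d$ and $I_\delta=\{x\in\Omega: d(x)<\delta\}$. We fix $\delta_0>0$ such that $d$ is $C^2$, with bounded second derivatives, in $I_{\delta_0}$ \cite[Lemma 14.16]{GT}. In this set $\eta(x):=\nabla d(x)$ is the inward unit normal at the boundary point nearest to $x$. On $\partial\Omega$, $\eta$ denotes the inward unit normal itself. Finally, $p'=p/(p-1)$.

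The study of such problems goes back to Crandall, Rabinowitz and Tartar \cite{CRT} and to Lazer and McKenna \cite{LM}. For the Laplacian, precise boundary expansions were obtained in \cite{BGP}, and with a gradient term in \cite{GP,CGP}; see \cite{YY} for a quasilinear equation. Esposito and Sciunzi \cite{ES} proved a Hopf lemma for \eqref{main} with $\vartheta=0$ and $\gamma>1$ by classifying blow-up limits in a half-space. The following three theorems are due to Le \cite[Theorems 1, 4--6]{Le} and form the main result of that paper. Only their proof is new here.

We begin with the strongly singular range.

\begin{theorem}\label{th:strong}
Let $u$ solve \eqref{main} with $\gamma>1$, and put
\[
a=\frac{p}{\gamma+p-1},\qquad
A=\left(\frac{(\gamma+p-1)^p}{p^{p-1}(p-1)(\gamma-1)}\right)^{\frac1{\gamma+p-1}}.
\]
Then $u\in C^{1,\alpha}_{\rm loc}(\Omega)\cap C^a(\overline\Omega)$ for some $\alpha\in(0,1)$, and
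\begin{equation}\label{lim:strong}
d^{-a}u\to A,\qquad d^{1-a}\nabla u-aA\eta\to0\qquad\text{uniformly as }d\to0.
\end{equation}
In addition:
\begin{enumerate}
\item[(i)] If $d(x_n)\to0$ and $\nu_n$ are unit vectors with $\langle\nu_n,\eta(x_n)\rangle\to\beta\in[-1,1]$, then $d(x_n)^{1-a}\partial_{\nu_n}u(x_n)\to aA\beta$.
\item[(ii)] $|\nabla u|\le Cd^{a-1}$ in $\Omega$ for some $C>0$.
\end{enumerate}
\end{theorem}

At $\gamma=1$ a logarithm appears.

\begin{theorem}\label{th:border}
Let $u$ solve \eqref{main} with $\gamma=1$, and put $\kappa=(p')^{1/p}$. Then $u\in C^{1,\alpha}_{\rm loc}(\Omega)\cap C^s(\overline\Omega)$ for some $\alpha\in(0,1)$ and every $s\in(0,1)$, and
\begin{equation}\label{lim:border}
\frac{u}{d(-\ln d)^{1/p}}\to\kappa,\qquad
\frac{\nabla u}{(-\ln d)^{1/p}}-\kappa\eta\to0\qquad\text{uniformly as }d\to0.
\end{equation}
In addition:
\begin{enumerate}
\item[(i)] Given $\beta\in(0,1)$ and $\varepsilon\in(0,\kappa)$, there is $\delta\in(0,1)$ such that
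\[
\beta(\kappa-\varepsilon)\le\frac{\partial_\nu u(x)}{(1-\ln d(x))^{1/p}}\le\kappa+\varepsilon
\]
for all $x\in I_\delta$ and all unit vectors $\nu$ with $\langle\nu,\eta(x)\rangle\ge\beta$.
\item[(ii)] $|\nabla u|\le C(L-\ln d)^{1/p}$ in $\Omega$ for some $L,C>0$.
\item[(iii)] If $d(x_n)\to0$ and $\nu_n$ are unit vectors with $\langle\nu_n,\eta(x_n)\rangle\to\beta\in[-1,1]$, then $(-\ln d(x_n))^{-1/p}\partial_{\nu_n}u(x_n)\to\kappa\beta$.
\end{enumerate}
\end{theorem}

For $\gamma<1$ the gradient extends continuously to the boundary.

\begin{theorem}\label{th:weak}
Let $u$ solve \eqref{main} with $0<\gamma<1$. Then $u\in C^{1,\alpha}(\overline\Omega)$ for some $\alpha\in(0,1)$. For each $\beta\in(0,1)$ there is $c>0$ such that $\partial_\nu u(x)\ge c$ for all $x\in\partial\Omega$ and all unit vectors $\nu$ with $\langle\nu,\eta(x)\rangle\ge\beta$.
\end{theorem}

The argument in \cite{Le} is the only one we know in this generality. It starts with a boundary continuity lemma and two singular comparison principles. Bounds with unspecified constants are then proved case by case, using the first eigenfunction and a singular problem in an annulus. The sharp constants require a second stage: the classification theorem of \cite{ES} when $\gamma>1$, and further barriers when $\gamma=1$. For $\gamma<1$, the proof of the singular regularity theorem \cite[Theorem B.1]{GST} is localized to a collar.

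We replace all the barriers, the continuity lemma and the classification theorem by one construction. For a function $h(d)$, the reaction, the gradient term and the curvature term $(h')^{p-1}\Delta d$ are each bounded by a multiple of $1+(h')^p$. We therefore solve
\begin{equation}\label{ode}
-\bigl((h')^{p-1}\bigr)'=h^{-\gamma}+\sigma\bigl(1+(h')^p\bigr),\qquad h(0)=0,
\end{equation}
exactly. This is possible because \eqref{ode} is a linear equation for $(h')^p$ as a function of $h$. A large positive $\sigma$ gives an upper barrier, and a large negative $\sigma$ gives a lower one. When $\gamma\ge1$, the leading term of $h$ depends neither on $\sigma$ nor on the constant of integration. The first comparison thus already yields the sharp constant.

From regularity theory we use two classical results, neither of which involves a singular source. The second is needed only for Theorem \ref{th:weak}.
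\begin{enumerate}
\item[(R1)] (DiBenedetto \cite{DB}, Tolksdorf \cite{To}.) Let $v\in W^{1,p}(B_{1/2})$. Suppose that $|v|\le\Lambda$ and that the distribution $\Delta_pv$ is a function with $|\Delta_pv|\le\Lambda(1+|\nabla v|^p)$. Then $\|v\|_{C^{1,\alpha}(\overline{B_{1/4}})}\le C$, where $\alpha\in(0,1)$ and $C$ depend only on $N,p,\Lambda$.
\item[(R2)] (Lieberman \cite[Theorem 1]{Li}, applied to the field $|\xi|^{p-2}\xi+F(x)$; see also \cite[Corollary 1.4]{An}.) Let $F:\overline\Omega\to\mathbb R^N$ be H\"older continuous. If $v\in W^{1,p}_0(\Omega)\cap L^\infty(\Omega)$ satisfies $\diver(|\nabla v|^{p-2}\nabla v+F)=0$ in $\Omega$, then $v\in C^{1,\alpha}(\overline\Omega)$ for some $\alpha\in(0,1)$.
\end{enumerate}
Both hold for $N=1$ as well: add a dummy variable in (R1), and integrate once in (R2).

Several ideas below are borrowed. Composing a one-dimensional profile with $d$ is the classical method of \cite{CRT,BGP,GP}. From \cite{Le} we keep the reduction to natural growth, the use of the sign of $\vartheta$ in the upper bound, and the rescaling on interior balls. Our integrating factor is a one-dimensional counterpart of the exponential substitution used there. Comparison near a compact contact set is in the spirit of Guedda and V\'eron \cite{GV}. Passing from the asymptotics of a solution to those of its gradient by scaling is familiar for large solutions \cite{BM}, and is done in \cite{Le} for $\gamma=1$. Writing a source of size $d^{-\gamma}$ as a divergence in order to apply (R2) follows Hai \cite[Lemma 3.1]{Hai}; we prove this step in full.

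Section \ref{sect2} constructs the barriers and compares them with $u$. Section \ref{sect3} estimates the gradient and proves Theorems \ref{th:strong}--\ref{th:weak}. We do not revisit the application to symmetry given in \cite{Le}.

\section{Sharp bounds from one pair of barriers}\label{sect2}

Put $L=1+\max\{0,\ln D\}$ and, for $0<t\le 2D$,
\[
\psi(t)=\begin{cases}
At^a &\text{if }\gamma>1,\\
\kappa t(L-\ln t)^{1/p} &\text{if }\gamma=1,\\
t &\text{if }0<\gamma<1.
\end{cases}
\]
We also set $a=1$ when $\gamma\le1$. The goal of this section is the following estimate.

\begin{theorem}\label{th:values}
Let $u$ solve \eqref{main} with $\gamma>0$. There are $c_1,c_2>0$ such that
\begin{equation}\label{two-sided}
c_1\psi(d)\le u\le c_2\psi(d)\quad\text{in }\Omega.
\end{equation}
If $\gamma\ge1$, then $u/\psi(d)\to1$ uniformly as $d\to0$.
\end{theorem}

We first record the usual weak comparison principle in a form suited to \eqref{bc}.

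\begin{lemma}[Weak comparison]\label{lem:wcp}
Let $v_1,v_2\in C^1(\Omega)$ with $\Delta_pv_1,\Delta_pv_2\in L^1_{\rm loc}(\Omega)$, and let $E=\{v_1>v_2\}$. Suppose that $\varphi:=(v_1-v_2)^+\in W^{1,p}_0(\Omega)$, that $\nabla v_2$ is bounded on $E$, and that $-\Delta_pv_1\le-\Delta_pv_2$ a.e.\ in $E$. Then $E$ is empty.
\end{lemma}

\begin{proof}
The field $X=|\nabla v_1|^{p-2}\nabla v_1-|\nabla v_2|^{p-2}\nabla v_2$ belongs to $L^{p'}(E)$. Take $\zeta_j\in C_c^\infty(\Omega)$ converging to $\varphi$ in $W^{1,p}(\Omega)$. The functions $\varphi_j=\min\{\zeta_j^+,\varphi\}$ are nonnegative, Lipschitz and compactly supported in $\Omega$, and they vanish outside $E$. Hence $\int_E\langle X,\nabla\varphi_j\rangle\le0$. Since $\varphi_j\to\varphi$ in $W^{1,p}(\Omega)$, we get $\int_E\langle X,\nabla v_1-\nabla v_2\rangle\le0$. The map $\xi\mapsto|\xi|^{p-2}\xi$ is strictly monotone, so $\nabla\varphi=0$ a.e., and $\varphi=0$.
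\end{proof}

Next we solve \eqref{ode} up to the point where $h'$ vanishes, and continue $h$ by a constant.

\begin{lemma}[The profiles]\label{lem:profile}
Let $\sigma\in\mathbb R$ and $m>0$ satisfy
\[
\mu:=(m^{-\gamma}+\sigma)\min\{1,e^{p'\sigma m}\}>0.
\]
There are $T\in(0,p'\mu^{-1/p}m^{1/p'}]$ and $h\in C([0,\infty))\cap C^1((0,\infty))$ such that:
\begin{enumerate}
\item[(i)] $h'>0$ and \eqref{ode} holds on $(0,T)$, and $h=m$ on $[T,\infty)$;
\item[(ii)] $(h')^{p-1}$ is locally Lipschitz on $(0,\infty)$;
\item[(iii)] $h(t)/\psi(t)$ has a finite positive limit as $t\to0$, which equals $1$ if $\gamma\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0<s\le m$ define
\[
V(s)=p'\int_s^m e^{p'\sigma(\tau-s)}(\tau^{-\gamma}+\sigma)\,d\tau,
\qquad
\Phi(s)=\int_0^sV(\tau)^{-1/p}\,d\tau.
\]
Then $V(m)=0$, $-V'/p'=s^{-\gamma}+\sigma(1+V)$ and $V(s)\ge\mu(m-s)$. The last inequality gives the stated bound for $T:=\Phi(m)$. Let $h=\Phi^{-1}$ on $[0,T]$ and $h=m$ on $[T,\infty)$. Then $h\in C^1((0,\infty))$ and $h'=V(h)^{1/p}$. On $(0,T)$,
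\[
-\bigl((h')^{p-1}\bigr)'=-\bigl(V(h)^{1/p'}\bigr)'=-V'(h)/p'=h^{-\gamma}+\sigma\bigl(1+(h')^p\bigr).
\]
This proves (i). It also proves (ii), because the right-hand side is bounded near $T$.

If $\gamma<1$, then $V(0^+)\in(0,\infty)$ and $h(t)/t\to V(0^+)^{1/p}$. If $\gamma\ge1$, then $\int_0^m\tau^{-\gamma}d\tau$ diverges, and l'H\^opital's rule gives $V(s)\sim p'\int_s^m\tau^{-\gamma}d\tau$ as $s\to0$. Consequently,
\begin{align*}
V(s)&\sim\frac{p'}{\gamma-1}s^{1-\gamma}, &
\Phi(s)&\sim a\Bigl(\frac{\gamma-1}{p'}\Bigr)^{1/p}s^{1/a}=\Bigl(\frac sA\Bigr)^{1/a} &&\text{if }\gamma>1,\\
V(s)&\sim\kappa^p(-\ln s), &
\Phi(s)&\sim\frac{s}{\kappa(-\ln s)^{1/p}} &&\text{if }\gamma=1.
\end{align*}
In the second case $\ln\Phi(s)\sim\ln s$. So $\psi(\Phi(s))\sim s$ in both cases, which is (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:values}]
Let $M=\|u\|_{L^\infty(\Omega)}$. Fix $K>\vartheta+\max_{[0,M]}|f|$ such that $|\Delta d|\le K$ in $I_{\delta_0}$. Since $|\xi|^q\le1+|\xi|^p$, the equation gives
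\begin{equation}\label{u-ineq}
u^{-\gamma}-K(1+|\nabla u|^p)\le-\Delta_pu\le u^{-\gamma}+K\quad\text{a.e.\ in }\Omega.
\end{equation}
In particular $u\in C^1(\Omega)$, by (R1) applied on interior balls.

Suppose that $h$ is a profile from Lemma \ref{lem:profile} with $T<\delta_0$, and let $w=h(d+\varepsilon)$ with $0\le\varepsilon<T$. Then $w\in C^1(\Omega)$. Its flux $|\nabla w|^{p-2}\nabla w$ is locally Lipschitz in $\Omega$: it equals $h'(d+\varepsilon)^{p-1}\nabla d$ in $I_{\delta_0}$ and vanishes where $d+\varepsilon\ge T$. Where $d+\varepsilon<T$, equation \eqref{ode} and $|\nabla d|=1$ give
\[
-\Delta_pw=w^{-\gamma}+\sigma(1+|\nabla w|^p)-|\nabla w|^{p-1}\Delta d.
\]
Therefore
\begin{equation}\label{w-ineq}
(\sigma-K)(1+|\nabla w|^p)\le-\Delta_pw-w^{-\gamma}\le(\sigma+K)(1+|\nabla w|^p)
\quad\text{in }\{d+\varepsilon<T\}.
\end{equation}

\emph{Step 1: the upper barrier.} Take $m=M$, and take $\sigma\ge2K$ so large that $T<\delta_0$. Call the profile $h_+$. For $0<\varepsilon<T$, the function $w=h_+(d+\varepsilon)$ is Lipschitz and satisfies $w\ge c:=h_+(\varepsilon)>0$. The function
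\[
(u-w)^+=\bigl((u-c)^+-(w-c)\bigr)^+
\]
lies in $W^{1,p}(\Omega)$ and between $0$ and $(u-c)^+$. By \eqref{bc}, it lies in $W^{1,p}_0(\Omega)$. On $\{u>w\}$ we have $w<M$, hence $d+\varepsilon<T$. There \eqref{u-ineq} and \eqref{w-ineq} yield
\[
-\Delta_pu\le u^{-\gamma}+K\le w^{-\gamma}+K\le-\Delta_pw.
\]
Lemma \ref{lem:wcp} shows that $u\le w$. Letting $\varepsilon\to0$, we obtain $u\le h_+(d)$ in $\Omega$.

\emph{Step 2: the lower barrier.} Take $\sigma=-2K$, and take $m$ so small that $m^{-\gamma}>2K$ and $T<\delta_0$. Call the profile $h_-$, and let $w=h_-(d)$. Then
\[
-\Delta_pw\le w^{-\gamma}-K(1+|\nabla w|^p)\quad\text{a.e.\ in }\Omega.
\]
Indeed, this follows from \eqref{w-ineq} where $d<T$, it reads $0\le m^{-\gamma}-K$ where $d>T$, and $\{d=T\}$ is a null set. Together with \eqref{u-ineq}, it gives
\[
-\Delta_pw+\Delta_pu\le G:=w^{-\gamma}-u^{-\gamma}+K\bigl(|\nabla u|^p-|\nabla w|^p\bigr),
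\]
and $G$ is continuous in $\Omega$.

Suppose that $S:=\sup_\Omega(w-u)>0$. Since $w-u\le h_-(d)$ and $h_-(0)=0$, the set $Q=\{w-u\ge S/2\}$ is a compact subset of $\Omega$. At every maximum point of $w-u$ we have $w>u$ and $\nabla w=\nabla u$, so $G<0$. The compact set $Q\cap\{G\ge0\}$ thus contains no maximum point, and on it $w-u\le\tau$ for some $\tau\in(S/2,S)$. It follows that $G<0$ on the nonempty set $\{w>u+\tau\}\subset Q$. This contradicts Lemma \ref{lem:wcp} with $v_1=w$ and $v_2=u+\tau$.

We have shown that
\[
h_-(d)\le u\le h_+(d)\quad\text{in }\Omega.
\]
The ratios $h_\pm/\psi$ are continuous and positive on $(0,D]$, so both assertions follow from Lemma \ref{lem:profile}(iii).
\end{proof}

\section{Gradient and directional derivative estimates}\label{sect3}

By \eqref{two-sided}, $u$ extends continuously by zero to $\partial\Omega$. One rescaling now serves for all $\gamma>0$. Constants denoted by $C$ may depend on $u$ and on the data, but not on the points or radii under consideration.

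\begin{lemma}[From values to gradients]\label{lem:gradient}
Let $u$ solve \eqref{main} with $\gamma>0$.
\begin{enumerate}
\item[(i)] $u\in C^{1,\alpha}_{\rm loc}(\Omega)$ for some $\alpha\in(0,1)$, and $|\nabla u|\le C\psi(d)/d$ in $\Omega$.
\item[(ii)] If $\gamma\ge1$, then $\dfrac{d}{\psi(d)}\nabla u-a\eta\to0$ uniformly as $d\to0$.
\item[(iii)] If $0<s\le1$ and $t^{-s}\psi(t)$ is bounded on $(0,D]$, then $|u(x)-u(x')|\le C|x-x'|^s$ on $\overline\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $x\in\Omega$ and $|y|\le1/2$, put $r=d(x)$ and $\lambda=d(x+ry)/r\in[1/2,3/2]$. Define
\begin{equation}\label{rescale}
v_x(y):=\frac{u(x+ry)}{\psi(r)}=\frac{u(x+ry)}{\psi(d(x+ry))}\cdot\frac{\psi(\lambda r)}{\psi(r)}.
\end{equation}
The last factor is $\lambda^a$ if $\gamma\ne1$, and $\lambda\bigl(1-\frac{\ln\lambda}{L-\ln r}\bigr)^{1/p}$ if $\gamma=1$. As $L-\ln r\ge1$, \eqref{two-sided} gives $C^{-1}\le v_x\le C$.

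By \eqref{u-ineq} and the boundedness of $u$, we have $|\Delta_pu|\le C(u^{-\gamma}+|\nabla u|^p)$. Hence
\[
|\Delta_pv_x|\le C\left(\frac{r^p}{\psi(r)^{\gamma+p-1}}\,v_x^{-\gamma}+\psi(r)|\nabla v_x|^p\right)
\le C(1+|\nabla v_x|^p).
\]
Here the fraction is bounded because it equals $A^{1-\gamma-p}$, $\kappa^{-p}(L-\ln r)^{-1}$ or $r^{1-\gamma}$, according as $\gamma>1$, $\gamma=1$ or $\gamma<1$. By (R1), the functions $v_x$ are bounded in $C^{1,\alpha}(\overline{B_{1/4}})$, with $\alpha$ and the bound independent of $x$. Since $\nabla v_x(0)=r\nabla u(x)/\psi(r)$, this proves (i).

(ii) Taylor's formula for $d$ gives $\lambda=1+\langle\eta(x),y\rangle+O(r)$ as $r\to0$. Set
\[
z_x(y)=v_x(y)-\bigl(1+\langle\eta(x),y\rangle\bigr)^a.
\]
By \eqref{rescale} and Theorem \ref{th:values}, $\sup_{B_{1/4}}|z_x|\to0$ uniformly as $d(x)\to0$. The functions $z_x$ are also bounded in $C^{1,\alpha}(\overline{B_{1/4}})$. For $0<\tau<1/4$, the mean value theorem on segments of length $\tau$ issuing from the origin gives
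\[
\left|\frac{r}{\psi(r)}\nabla u(x)-a\eta(x)\right|=|\nabla z_x(0)|\le\frac2\tau\sup_{B_{1/4}}|z_x|+C\tau^\alpha.
\]
Let $d(x)\to0$ and then $\tau\to0$.

(iii) Let $\rho=|x-x'|>0$. If $d(x)\le2\rho$, then $d(x')\le3\rho$, and \eqref{two-sided} bounds both $u(x)$ and $u(x')$ by $C\rho^s$. Otherwise the segment $[x,x']$ lies in $\Omega\cap\{d\ge\rho\}$, where $|\nabla u|\le C\rho^{s-1}$ by (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:strong}]
Here $\psi(t)=At^a$. Lemma \ref{lem:gradient}(i) and (iii), with $s=a$, give the regularity and assertion (ii). Theorem \ref{th:values} and Lemma \ref{lem:gradient}(ii) give \eqref{lim:strong}. Assertion (i) follows on multiplying the gradient limit by $\nu_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:border}]
Here $\psi(t)=\kappa t(L-\ln t)^{1/p}$ and $a=1$. Lemma \ref{lem:gradient}(i) and (iii), with any $s\in(0,1)$, give the regularity and assertion (ii). Since $L-\ln d\sim-\ln d$ as $d\to0$, Theorem \ref{th:values} and Lemma \ref{lem:gradient}(ii) give \eqref{lim:border}, and hence (iii). Likewise, for small $\delta$,
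\[
\bigl|(1-\ln d)^{-1/p}\nabla u-\kappa\eta\bigr|\le\beta\varepsilon\quad\text{in }I_\delta.
\]
Taking the scalar product with $\nu$ proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:weak}]
Here $\psi(t)=t$, so $u$ is Lipschitz by Lemma \ref{lem:gradient}(iii), and $u\in W^{1,p}_0(\Omega)$. Let $H=-\Delta_pu$ in $\Omega$ and $H=0$ elsewhere. By \eqref{u-ineq} and \eqref{two-sided}, $|H|\le Cd^{-\gamma}$ in $\Omega$. We show that $H$ is the divergence of a H\"older continuous field.

Since $\partial\Omega$ is compact and $C^2$, we have $|B_\rho(z)\cap I_t|\le C\rho^{N-1}t$ for $z\in\mathbb R^N$ and $0<t\le\rho$. Split $B_\rho(z)\cap\Omega$ into the part where $d\ge\rho$ and the layers $2^{-j-1}\rho\le d<2^{-j}\rho$, $j\ge0$. This gives
\begin{equation}\label{morrey}
\int_{B_\rho(z)}|H|\le C\rho^{N-\gamma}+C\rho^{N-1}\sum_{j\ge0}(2^{-j}\rho)^{1-\gamma}\le C\rho^{N-\gamma}
\quad\text{for all }\rho>0.
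\end{equation}
As $0<\gamma<1$, summing \eqref{morrey} over dyadic annuli centered at $z$ yields
\begin{equation}\label{dyadic}
\int_{B_\rho(z)}\frac{|H(y)|}{|z-y|^{N-1}}\,dy\le C\rho^{1-\gamma},
\qquad
\int_{\mathbb R^N\setminus B_\rho(z)}\frac{|H(y)|}{|z-y|^{N}}\,dy\le C\rho^{-\gamma}.
\end{equation}
Let $\Gamma(x)=x/(|\mathbb S^{N-1}|\,|x|^N)$ be the gradient of the fundamental solution of the Laplacian, and put $F=\Gamma*H$. The integral converges at every point by \eqref{dyadic}, and $\diver F=H$ in the sense of distributions.

Let $x\ne x'$ and $\rho=|x-x'|$. For $y\notin B_{2\rho}(x)$ we have $|\Gamma(x-y)-\Gamma(x'-y)|\le C\rho|x-y|^{-N}$. On $B_{2\rho}(x)\subset B_{3\rho}(x')$ we bound the two kernels separately. By \eqref{dyadic},
\[
|F(x)-F(x')|\le C\rho\cdot\rho^{-\gamma}+C\rho^{1-\gamma}\le C|x-x'|^{1-\gamma}.
\]
Since $\diver(|\nabla u|^{p-2}\nabla u+F)=0$ in $\Omega$, (R2) gives $u\in C^{1,\alpha}(\overline\Omega)$.

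Finally, let $x\in\partial\Omega$. Because $u$ vanishes on $\partial\Omega$, we have $\nabla u(x)=\partial_\eta u(x)\,\eta(x)$. The bound $u\ge c_1d$ gives $\partial_\eta u(x)\ge c_1$. Thus $\partial_\nu u(x)\ge c_1\beta$ whenever $\langle\nu,\eta(x)\rangle\ge\beta$.
\end{proof}

\end{document}
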